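\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\smallskip\noindent\emph{Proof.}}{\hfill Q.E.D.\bigbreak}

\def\Spec{{\mathrm{Spec}}}
\def\Pic{{\mathrm{Pic}}}
\def\NS{{\mathrm{NS}}}
\def\CH{{\mathrm{CH}}}
\def\Coker{{\mathrm{Coker}}}
\def\Ker{{\mathrm{Ker}}}
\def\Hom{{\mathrm{Hom}}}
\def\Gal{{\mathrm{Gal}}}
\def\Fil{{\mathrm{Fil}}}
\def\Frac{{\mathrm{Frac}}}
\def\dv{{\mathrm{div}}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\bB{{\mathbf B}}
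\def\bI{{\mathbf I}}
\def\qzl{\Q_\ell/\Z_\ell}
\def\ol#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\lra{\longrightarrow}
\def\ot{\otimes}

\begin{document}

\title{Infinite torsion in the Chow group of 0-cycles on $p$-adic surfaces
of transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Asakura and Saito computed, up to a finite group, the $\ell$-primary torsion
of $\CH_0(X)$ for a surface $X\subset\P^3$ of degree at least $5$ over a
$p$-adic field, and found that it can be infinite. They assume that
$\ell\ne p$, that $X$ has good reduction, and that the ratios of the
coefficients of $X$ are algebraically independent. We show that one
transcendental parameter is enough. Over every $p$-adic field, and in every
possible positive transcendence degree, their formula holds for a dense set of
surfaces, and the finite group is zero. Transcendence degree zero is excluded
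by a conjecture of Beilinson type. The proof replaces Nori's connectivity
theorem by a purity theorem for the boundary map on $\CH^2(X,1)$.
We also give an explicit product of two curves, defined over a subfield
$\Q(\tau)$ of $\Q_p$, with infinite torsion in $\CH_0$.
\end{abstract}

\section{Introduction}

Let $X$ be a projective smooth surface over a finite extension $K$ of $\Q_p$.
For each prime $\ell$, the $\ell$-primary torsion $\CH_0(X)\{\ell\}$ is the sum
of a finite group and finitely many copies of $\qzl$ (\cite{CTSS}), and one
would like to know the number of these copies. It is zero if $H^2(X,\O_X)=0$
(\cite{CTR}). For $\ell\ne p$ and good reduction, it is also zero if the Picard
number does not increase under reduction (\cite{R}), or if $X$ is a product of
two elliptic curves (\cite{Sp}).
\medbreak

After Rosenschon and Srinivas \cite{RS} had found infinite torsion among
$1$-cycles on a fourfold, Asakura and Saito \cite{AS} showed that the number can
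be positive. Their main theorem says that, for a \emph{generic} surface
$X\subset\P^3_K$ of degree $d\geq5$ whose reduction is smooth of Picard
number $r$,
\begin{equation}\label{ASformula}
\CH_0(X)\{\ell\}\cong(\qzl)^{\oplus r-1}\oplus(\text{finite group})
\qquad(\ell\ne p).
\end{equation}
Generic means that the ratios of the coefficients of $X$ to one of them are
algebraically independent over $\Q$. This takes $55$ transcendental numbers for
$d=5$, and about $d^3/6$ in general. Asakura \cite{A} later obtained infinite
$p$-primary torsion for a generic member of a $43$-dimensional family of
quintics. Both arguments differentiate cycles with respect to the parameters.
They need a Koszul complex to be exact, and it is never exact when there is only
one parameter. The aim of this paper is to show that one parameter
nevertheless suffices.
\medbreak

Let $P$ be the affine space over $\Z$ of forms of degree $d$ in
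$z_0,\dots,z_3$, and let $\P^N$ be its projectivization, so that
$N=\binom{d+3}{3}-1$. Let $M\subset\P^N$ and $\wt M\subset P$ be the open
subschemes which parametrize smooth surfaces. A form $F\in\wt M(\O_K)$ defines a
smooth surface $X$ over $K$, with smooth reduction $Y$ over the residue field
$k$. The \emph{transcendence degree} of $F$ is that of the field generated over
$\Q$ by the ratios of its coefficients. Thus $X$ is generic if and only if $F$
has transcendence degree $N$.

Let $\Sigma\subset\wt M(\O_K)$ be the set of forms such that
$$
\CH_0(X_{K'})\{\ell\}\cong(\qzl)^{\oplus\rho(Y_{k'})-1}
$$
for every prime $\ell\ne p$ and every finite extension $K'/K$. Here $k'$ is the
residue field of $K'$ and $\rho$ is the Picard number. Our main result is the
following.

\begin{thm}\label{main}
Let $K$ be any finite extension of $\Q_p$, and let $d\geq5$.
\begin{itemize}
\item[(1)] For every $e$ with $1\leq e\leq N$, the forms in $\Sigma$ of
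transcendence degree $e$ are $p$-adically dense in $\wt M(\O_K)$.
\item[(2)] Given $F\in\wt M(\O_K)$ and $\nu\geq1$, there are a number field
$L\subset K$ and $\gamma(t)\in P((L\cap\O_K)[t])$ with
$\gamma(0)\equiv F \bmod p^\nu$ and the following property. For \emph{every}
transcendental $\tau\in\O_K$ such that $\gamma(\tau)$ has smooth reduction,
$\gamma(\tau)$ lies in $\Sigma$.
\item[(3)] Every form in $\wt M(\O_K)$ of transcendence degree $N$ lies in
$\Sigma$.
\end{itemize}
\end{thm}

Part (3) is \eqref{ASformula} with the finite group removed; we obtain it
without mixed Hodge modules. By (1), every smooth surface of degree $d\geq5$
over $k$ has a lifting of transcendence degree one in $\Sigma$. Apply this to
$$
z_0^d-z_1^d+z_2^d-z_3^d\quad(p\nmid d),\qquad
z_0^{d-1}z_1+z_1^{d-1}z_2+z_2^{d-1}z_3+z_3^d\quad(p\mid d).
$$
These surfaces are smooth over $k$ and contain a $k$-rational line, so that
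$r\geq2$. Hence, for all $K$ and all $d\geq5$, there is a surface of degree $d$
and transcendence degree one for which $\CH_0(X)\{\ell\}$ is infinite for every
$\ell\ne p$.
\medbreak

The torsion is governed by the cokernel of the boundary map
$$
\partial\;:\;\CH^2(X,1)\lra\Pic(Y),
$$
as we recall in \S2. When $X$ is defined over a number field, the
non-archimedean form of Beilinson's conjecture predicts that $\partial\ot\Q$ is
surjective (see \cite{Sr}), and then $\CH_0(X)\{\ell\}$ is finite for
$\ell\neq p$. If that conjecture is true, the range of $e$ in Theorem
\ref{main} is therefore the largest possible. We do not settle the case $e=0$
unconditionally. We also do not treat $\ell=p$ or bad reduction.
\medbreak

The first step of the proof is a purity theorem for $\partial$, valid for
arbitrary surfaces. We write $\bar\rho$ for the geometric Picard number.

\begin{thm}\label{purity}
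Let $B$ be an integral scheme, flat and of finite type over $\Z$, with generic
point $\eta$. Let $\cX\to B$ be a projective smooth family of geometrically
connected surfaces. Let $\Spec(\O_K)\to B$ be a morphism which sends the generic
point to $\eta$ and the closed point to $b$, and let $X/K$ and $Y/k$ be the
resulting surfaces. Assume:
\begin{itemize}
\item[$(*)$] $\bar\rho(\cX_x)=\bar\rho(\cX_\eta)$ for every point $x\in B$ of
codimension one whose closure contains $b$.
\end{itemize}
Then the image of $\partial$ has rank $\rho(X)$, and for $\ell\ne p$ we have
$$
\CH_0(X)\{\ell\}\cong(\qzl)^{\oplus\rho(Y)-\rho(X)}\oplus(\text{finite group}).
$$
The finite group is zero if $Y$ is a surface in $\P^3$.
\end{thm}

In transcendence degree zero the point $b$ has codimension one, and $(*)$
forbids the Picard number to increase under reduction. In positive transcendence
degree $b$ has codimension at least two, and $(*)$ allows it to increase.
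The theorem is proved in \S3. It rests on the negativity of exceptional
divisors, an idea which goes back to \cite{Mu}.
\medbreak

To verify $(*)$ in transcendence degree one, we need curves over number fields
which miss the whole Noether-Lefschetz locus. This locus is a countable union of
subvarieties, and there are only countably many curves to choose from. In \S4 we
construct the curves by working at an auxiliary prime $q$. We use the
crystalline equations for the jumping locus, which come from Berthelot and Ogus
\cite{BO2} and were used by Maulik and Poonen \cite{MP} to find points outside
it. We combine them with the action of inertia, as is done in $p$-adic work on
the Manin-Mumford conjecture (cf.\ \cite{Co}). Theorem \ref{main} is deduced in
\S5.
\medbreak

In the Appendix we apply Theorem \ref{purity} to products of curves, where the
equations can be written down. For instance, let $\tau\in19\Z_{19}$ be
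transcendental, and let $X$ be the product of the projective smooth curves
$$
y^2=x^3+x+\tau\qquad\text{and}\qquad y^2=x^5+1
$$
over $\Q_{19}$. Then $\CH_0(X)\{\ell\}$ has corank $4$ for every $\ell\ne19$.

\bigskip

\noindent{\it Notations}.
For a projective smooth surface $Z$ over a field, $\NS(Z)_\Q$ is
$\Pic(Z)\ot\Q$ modulo numerical equivalence, and $\rho(Z)$ is its dimension.
Specialization is injective on the spaces $\NS_\Q$ of geometric fibers, and is
compatible with $\ell$-adic cycle classes (\cite{MP}, \S3). In particular
$\bar\rho$ can only increase under specialization. Cohomology with torsion or
$\ell$-adic coefficients is \'etale cohomology.

\section{Review on the boundary map and torsion 0-cycles}

\noindent{\bf 2.1:}
Let $X$ and $Y$ be the fibers of a projective smooth family $X_{\O_K}$ of
geometrically connected surfaces over $\O_K$, and let $\ell\ne p$. There is an
exact sequence
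\begin{equation}\label{univ}
0\to\CH^2(X,1)\ot\qzl\to\CH^2(X,1,\qzl)\to\CH_0(X)\{\ell\}\to0.
\end{equation}
The cycle class map embeds the middle term in $H^3(X,\qzl(2))$ and commutes with
boundary maps (\cite{AS}, \S2 and \S4). The next result is deduced in
\cite{AS}, \S4 from the main theorem of Saito and Sato \cite{SS}.

\begin{thm}[Asakura-Saito]\label{ASthm}
The boundary map
$$
\partial_\ell\;:\;\CH^2(X,1,\qzl)\lra\Pic(Y)\ot\qzl
$$
is surjective, and its kernel is finite.
\end{thm}

\begin{cor}\label{coker}
There is a surjection $\CH_0(X)\{\ell\}\to\Coker(\partial)\ot\qzl$ with finite
kernel. It is bijective if $Y$ is a surface in $\P^3$.
\end{cor}

\begin{pf}
By \eqref{univ} and Theorem \ref{ASthm} we get a surjection whose kernel is a
quotient of $\Ker(\partial_\ell)$. By the localization sequence and proper base
change, $\Ker(\partial_\ell)$ is a subquotient of $H^3(Y,\qzl(2))$.
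If $Y\subset\P^3$, then $H^3(Y_{\ol k},\qzl(2))=0$ and
$H^2(Y_{\ol k},\qzl(2))$ is divisible. By the Weil conjecture, Frobenius minus
one is surjective on the latter group. Hence $H^3(Y,\qzl(2))=0$.
\end{pf}

\noindent{\bf 2.2:}
Let $T$ be a smooth scheme over a field of characteristic zero, and let
$f:Z\to T$ be a projective smooth family of surfaces. For $\xi\in\CH^2(Z,1)$
and $\alpha\in H^2(Z,\mu_n)$ we put
$$
[\xi,\alpha]=f_*(\mathrm{cl}(\xi)\cup\alpha)\in H^1(T,\mu_n),
$$
where $\mathrm{cl}(\xi)\in H^3(Z,\mu_n^{\ot2})$ is the cycle class and $f_*$ is
the trace map. This construction commutes with pull-back in $T$.

Suppose that $T$ is the spectrum of the fraction field of a discrete valuation
ring $\O$, with valuation $v$, in which $n$ is invertible. Suppose also that $Z$
extends to a projective smooth family over $\O$, and that $\alpha$ extends to
this family. Then $[\xi,\alpha]$ lies in $\Frac(\O)^\times/n$, and
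\begin{equation}\label{res}
v([\xi,\alpha])=\pm(\partial\xi\cdot\alpha)\quad\text{in }\Z/n.
\end{equation}
The right hand side is the cup product on the geometric special fiber.
Indeed, the \'etale boundary map commutes with $\mathrm{cl}$, with the trace,
and with cup product by a class defined over $\O$.

\section{Purity of the boundary map}

In this section we prove Theorem \ref{purity}. We begin with a form of the
negativity lemma.

\begin{lem}\label{neg}
Let $A$ be a normal noetherian local domain, and let $S\to\Spec(A)$ be a
projective birational morphism with $S$ regular and integral. There is an
integer $\delta\geq1$ with the following property. If $f\in\Frac(A)^\times$ and
the divisor of $f$ on $\Spec(A)$ is divisible by an integer $n$, then
$\delta\cdot\dv_S(f)$ is divisible by $n$.
\end{lem}

\begin{pf}
Let $E_1,\dots,E_m$ be the exceptional prime divisors, and let $C$ run over the
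integral curves in the closed fiber. We first show that a divisor
$Z=\sum a_iE_i$ with $Z\cdot C=0$ for all $C$ is zero.

Choose an ample divisor $H$ on $S$. After subtracting the divisor of an element
of $A$, we may assume that its non-exceptional part is $\leq0$. For each
$j\in\Z$, the divisor $H+jZ$ is ample on the closed fiber, because ampleness is
a numerical property there. So it is ample on $S$, and some positive multiple of
it is generated by global sections. These sections are rational functions with
no pole in codimension one on $\Spec(A)$, so they lie in $A$ and have no pole on
$S$. Hence $H+jZ\leq0$ for all $j\in\Z$, and $Z=0$.

Thus the matrix $(E_i\cdot C)$ has a nonzero minor of size $m$. Let $\delta$ be
its absolute value. For $f$ as in the statement, write
$\dv_S(f)=nD+\sum a_iE_i$. Intersecting with the curves $C$ gives
$\sum a_i(E_i\cdot C)\equiv0\bmod n$. Therefore $\delta a_i\equiv0\bmod n$ for
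all $i$.
\end{pf}

Let the notation be as in Theorem \ref{purity}. We may assume that $B$ is
affine. Let $K_0\subset K$ be its function field, and let
$V\subset\NS(Y_{\ol k})_\Q$ be the image of $\NS(X_{\ol K})_\Q$. Fix a divisor
$D$ on $Y_{\ol k}$ which is orthogonal to $V$. We shall prove
\begin{equation}\label{orth}
(\partial\xi\cdot D)=0\qquad\text{for all }\xi\in\CH^2(X,1).
\end{equation}
A finite extension of $K$ multiplies $\partial\xi$ by the ramification index,
so we are free to make such extensions in proving \eqref{orth}. Below, $n$
denotes a power of a fixed prime $\ell\ne p$.

\begin{claim}\label{algcase}
The equality \eqref{orth} holds if $\xi$ comes from $\CH^2(\cX_{K_0'},1)$ for a
finite extension $K_0'\subset K$ of $K_0$.
\end{claim}

\begin{pf}
By \cite{dJ}, Theorem 8.2, the normalization of $B$ in $K_0'$ has a projective
alteration $\wt B$ which is regular. Enlarging $K_0'$ and $K$, we may assume
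that $K_0'$ is the function field of $\wt B$. Then $\wt B$ is projective and
birational over the normalization $B'$ of $B$ in $K_0'$, and
$\Spec(\O_K)\to B$ lifts to $\wt B$.

Let $A$ be the strict henselization of $B'$ at the image of the closed point,
and put $S=\wt B\times_{B'}\Spec(A)$. Lemma \ref{neg} applies to $S$ and gives
an integer $\delta$. We have a morphism $\Spec(\O_K^{\mathrm{sh}})\to S$ which
preserves generic points.

By proper and smooth base change, the $\ell$-adic $H^2$ of $\cX_A$ and of all its
geometric fibers are identified with that of $Y_{\ol k}$. Let
$\alpha\in H^2(\cX_A,\mu_n)$ correspond to the class of $D$, and let
$f\in\Frac(A)^\times$ represent $[\xi,\alpha]$.

A prime $\mathfrak p\subset A$ of height one lies over a point of $B$ of
codimension one whose closure contains $b$. By $(*)$, the divisor classes of the
geometric fiber at $\mathfrak p$ all lie in $V$. In particular the boundary of
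$\xi$ at $\mathfrak p$ is orthogonal to $D$. By \eqref{res}, the order of $f$ at
$\mathfrak p$ is divisible by $n$.

Lemma \ref{neg} now shows that $\delta\cdot\dv_S(f)$ is $n$ times a Cartier
divisor. Pulling back to $\O_K^{\mathrm{sh}}$ and using \eqref{res} again, we
get $\delta(\partial\xi\cdot D)\equiv0\bmod n$. Since $\delta$ does not depend
on $n$, the claim follows.
\end{pf}

Now let $\xi$ be arbitrary. We may assume that $D$ is defined over $k$. Let
$K_1$ be the algebraic closure of $K_0$ in $K$. It is dense in $K$, and
$\O_1=K_1\cap\O_K$ is a henselian discrete valuation ring with residue field
$k$. Fix $n$. The class of $D$ lifts to $\alpha\in H^2(\cX_{\O_1},\mu_n)$.

The cycle $\xi$ comes from an element $\xi_R\in\CH^2(\cX_R,1)$, for some smooth
$K_1$-subalgebra $R\subset K$. After localizing $R$, we may assume that
$[\xi_R,\alpha]$ is the class of a unit $f\in R^\times$ and that $T=\Spec(R)$
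is \'etale over an affine space. Let $u\in T(K)$ be the inclusion $R\subset K$.
Since $K_1$ is dense and algebraically closed in $K$, the implicit function
theorem shows that $T(K_1)$ is dense in $T(K)$. Choose $u'\in T(K_1)$ with
$v(f(u'))=v(f(u))$, and let $\xi'$ be the pull-back of $\xi_R$ by $u'$. By
\eqref{res} and Claim \ref{algcase},
$$
(\partial\xi\cdot D)\equiv(\partial\xi'\cdot D)=0\mod n.
$$
As $n$ is arbitrary, this proves \eqref{orth}.
\medbreak

The intersection form on $\NS(Y_{\ol k})_\Q$ is nondegenerate, so \eqref{orth}
shows that $\partial\xi$ lies in $V$. It is Galois invariant, hence lies in the
image of $\NS(X)_\Q$. Conversely, this image is spanned by the boundaries of
the products $\Pic(X)\ot K^\times\to\CH^2(X,1)$. Since $k$ is finite, $\Pic(Y)$
is finitely generated and $\Pic(Y)\ot\Q=\NS(Y)_\Q$. So $\Coker(\partial)$ has
rank $\rho(Y)-\rho(X)$, and Corollary \ref{coker} completes the proof of
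Theorem \ref{purity}.

\section{One-parameter families with no jump of Picard number}

Fix $d\geq5$ and $m\geq1$. Let $P_m$ be the affine space of forms of degree $m$
in $y_0,y_1$ with values in $P$. In this section we prove the following.

\begin{thm}\label{nojump}
For every sufficiently large prime $q\equiv1\bmod d$, there are a finite
extension $E'$ of $\Q_q$ and a nonempty open subset of $P_m(E')$ with the
following property. Each $\gamma$ in this subset defines a nonconstant morphism
$\P^1\to\P^N$, and every smooth surface $\gamma(y)$ with $y\in\P^1(\ol{E'})$ has
geometric Picard number one.
\end{thm}

The idea is this. We take $\gamma$ close to a fixed pencil, with coefficients in
a ramified extension of large prime degree $n$. We show that a point of $\gamma$
where the Picard number jumps has a nearby Galois conjugate on each of the $n$
conjugates of $\gamma$. All these points lie on one analytic set of codimension
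at least two. A dimension count then rules this out for most $\gamma$.

\medbreak\noindent{\bf 4.1:}
Let $\cH$ be the primitive part of $H^2_{\mathrm{dR}}$ of the universal surface
over $M_\Q$. It carries the Gauss-Manin connection $\nabla$, the Hodge
filtration $\Fil$ and the cup product $\langle\ ,\ \rangle$. The next lemma is a
weak form of the explicit Noether-Lefschetz theorem (\cite{G}; \cite{V},
Ch.~6). We include the proof because we need it for classes which are not
rational.

\begin{lem}\label{codim}
Let $\lambda\ne0$ be a horizontal analytic section of $\cH$ on a polydisc in
$M(\C)$ or in $M(\C_q)$. Then the locus where $\lambda\in\Fil^1$ has codimension
at least two.
\end{lem}

\begin{pf}
Suppose that a component $Z$ has codimension $\leq1$. Let $a\in\{1,2\}$ be
maximal such that $\lambda\in\Fil^a$ along $Z$. Choose a smooth point of $Z$ at
which the class $\bar\lambda\in\Fil^a/\Fil^{a+1}$ is nonzero. Let $S$ be the
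polynomial ring in $z_0,\dots,z_3$, and $R$ the Jacobian ring of the surface at
this point. By Griffiths' theory (\cite{V}, Ch.~6), $\bar\lambda$ is an element
of $R$ of degree $(3-a)d-4\leq2d-4$, and the graded pieces of $\nabla$ are given
by multiplication in $R$. So the tangent vectors of $Z$ annihilate
$\bar\lambda$, and $I=\{G\in S_d\mid G\bar\lambda=0\}$ has codimension $\leq1$ in
$S_d$.

The ring $R$ is Gorenstein with socle in degree $4d-8$, and
$(2d-4)+(d+1)\leq4d-8$. Hence $S_{d+1}\bar\lambda\ne0$. So there is a linear
form $\varepsilon\ne0$ on $S_{d+1}$ which vanishes on $S_1I$ and on the Jacobian
ideal. The forms $G\mapsto\varepsilon(lG)$ on $S_d$, for $l\in S_1$, vanish on
$I$ and therefore span at most a line. Thus $\varepsilon(lS_d)=0$ for three
independent $l$, and $\varepsilon$ is proportional to evaluation at their common
zero. This point is then a singular point of the surface, a contradiction.
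\end{pf}

\noindent{\bf 4.2:}
We now choose $q$. Let $G_0=z_0^d+\dots+z_3^d$, and choose $G_1\in P(\Z)$ such
that the line $C\subset\P^N$ spanned by $G_0,G_1$ is a Lefschetz pencil over
$\Q$. Over $\ol\Q$ there are finitely many morphisms $\pi:U\to\P^N$, which we
call \emph{charts}, whose images cover $C$ and which satisfy (a)--(c) below.
\begin{itemize}
\item[(a)] $\pi$ is quasi-finite and flat, and is \'etale over $M$. The scheme
$U$ is smooth and affine, with \'etale coordinates $(u,w)$,
$w=(w_1,\dots,w_{N-1})$. The subscheme $U_0=\pi^{-1}(C)$ is defined by $w=0$.
\item[(b)] The universal surface over $\pi^{-1}(M)$ extends, together with its
map to $\P^3$, to a proper smooth algebraic space $\cY\to U$. Its Hodge sheaves
are locally free and its Hodge spectral sequence degenerates. The orthogonal
complement $\cH$ of the hyperplane class in $H^2_{\mathrm{dR}}(\cY/U)$ has a
basis $\omega_1,\dots,\omega_\beta$ whose first $p_g=\binom{d-1}3$ members span
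$\Fil^2$. The cup product is perfect on $\cH$, and $\Fil^1=(\Fil^2)^\perp$.
\item[(c)] For some $J\geq1$, the sections $\nabla_u^j\omega_i$ with
$i\leq p_g$ and $0\leq j\leq J$ generate $\cH|_{U_0}$.
\end{itemize}
Near a point of $C\cap M$ we take a small open subset of $M$. At any other point
of $C$ the surface has one node. \'Etale locally at the node the family is
$x_1x_2=x_3^2-\Delta$, where $\Delta=0$ is the discriminant, which is
transversal to $C$. We pass to an \'etale neighborhood, adjoin
$u=\sqrt\Delta$, and blow up the ideal $(x_1,x_3-u)$ near the node. This is the
usual simultaneous resolution (\cite{At}, \cite{Ar}). After shrinking $U$ we
get (a) and (b).

As for (c), all the $\nabla_u^j\omega_i$ with $i\leq p_g$ together generate a
coherent submodule of $\cH|_{U_0}$. It is stable under $\nabla$, so it is a
subbundle. It has full rank, because the monodromy of a Lefschetz pencil acts
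irreducibly on the primitive cohomology (\cite{V}, Ch.~3).
\medbreak

These data spread out over a ring of $S$-integers. So for all large $q$ we have
charts over $W=W(\ol\F_q)$ which satisfy (a)--(c), with one common $J$, and
whose images cover $C_W$. Fix such a $q$ with $q\equiv1\bmod d$ and $q>3J+1$,
modulo which $G_0$ and $G_1$ are independent. Put
$$
E=W[1/q],\qquad\Gamma=\Gal(\ol E/E),\qquad s_0=\frac1{3J}>\frac1{q-1}.
$$
We regard $\ol E$ as a subfield of $\C_q$ and normalize $v(q)=1$. The valuation
of a vector is the minimum of the valuations of its coordinates.

Consider the Hasse-Witt matrix of $G_0$ modulo $q$, that is, the matrix of
Frobenius on $H^2(\O)$. Its entries are the coefficients of $z^{qa-a'}$ in
$G_0^{q-1}$, where $a,a'\in\Z_{>0}^4$ have sum $d$. Since $q\equiv1\bmod d$, it
is diagonal. Its diagonal entries are multinomial coefficients with numerator
$(q-1)!$, so it is invertible. Every component of $U_0\ot\ol\F_q$ dominates
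$C\ot\ol\F_q$. Hence there is an integer $h$ such that:
\begin{itemize}
\item[(d)] for every chart, the determinant of the Hasse-Witt matrix of $\cY$
vanishes to order at most $h$ at each point of $U_0\ot\ol\F_q$.
\end{itemize}
We enlarge $h$ so that $s:=1/(2h)\leq s_0/q$.
\medbreak

We give a section $\lambda$ of $\cH$ the coordinates
$\lambda_i=\langle\lambda,\omega_i\rangle$, and put
$\psi(\lambda)=(\lambda_1,\dots,\lambda_{p_g})$. Thus $\lambda\in\Fil^1$ if and
only if $\psi(\lambda)=0$. For $x\in U(\O_{\C_q})$ and $\delta\in\C_q^N$ with
$v(\delta)\geq s_0$, let $x+\delta$ be the point with the same reduction as $x$
whose coordinates are shifted by $\delta$. Any vector $\lambda(x)\in\cH_x$
extends to a horizontal section on this polydisc, by the formula
\begin{equation}\label{taylor}
\lambda_i(x+\delta)=\sum_I\langle\lambda(x),(\nabla^I\omega_i)(x)\rangle\,
\frac{\delta^I}{I!}.
\end{equation}
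The sections $\nabla^I\omega_i$ are integral and $s_0>1/(q-1)$. So the series
converges, uniformly in $x$, and
\begin{equation}\label{lip}
v\big(\lambda(x+\delta)-\lambda(x)\big)\geq v(\lambda(x))+v(\delta).
\end{equation}

\medbreak\noindent{\bf 4.3:}
Call $x\in U(\O_{\ol E})$ a \emph{jumping point} if $v(w(x))\geq1$ and the
surface $\pi(x)$ over $\ol E$ is smooth of Picard number $\geq2$. Translating
$u$ by an element of $W$, we write $A=W[[u,w]]$ for the complete local ring of
$U$ at the reduction of $x$. The residue class of $x$ is then the open unit
polydisc, and $\Gamma$ acts on it.

\begin{prop}\label{key}
There is a constant $c$ such that every jumping point $x$ of every chart has the
following properties.
\begin{itemize}
\item[(1)] There is a nowhere zero horizontal section $\lambda$ of $\cH$ on the
residue class of $x$, with coordinates in $E[[u,w]]$, such that
$\lambda(gx)\in\Fil^1$ for all $g\in\Gamma$.
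\item[(2)] The index in $\Gamma$ of
$\Gamma_x=\{g\in\Gamma\mid v(gx-x)\geq s_0\}$ has no prime factor larger than
$c$.
\end{itemize}
\end{prop}

\begin{pf}
The closed fiber of $\cY_A$ is a proper smooth algebraic space of dimension two
over a field, hence a scheme. So the completion $\mathfrak Y$ of $\cY_A$ along it
is a proper smooth formal scheme over $A$. Let $\sigma$ be the endomorphism of
$A$ which is Frobenius on $W$ and raises the coordinates to the $q$-th power.
Crystalline cohomology (\cite{BO1}, \S7; \cite{K}) provides a horizontal
$A$-linear map $\Phi:\sigma^*\cH_A\to\cH_A$ with these properties:
\begin{itemize}
\item[(F1)] $\Phi$ multiplies the cup product by $q^2$, so that $q^2\Phi^{-1}$
is integral;
\item[(F2)] $\Phi(\sigma^*\Fil^1)\subset q\cH_A$, and modulo $q$ the map induced
on $\cH/\Fil^1$ is the Hasse-Witt map;
\item[(F3)] at the origin, $\Phi$ is the crystalline Frobenius of the closed
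fiber, which multiplies first Chern classes by $q$.
\end{itemize}

Choose a line bundle on the surface $\pi(x)$ whose class is primitive and
nonzero. It is defined over a finite extension $E_1$ of $E$. It extends to a
line bundle $\cL$ on the regular algebraic space $\cY_x$ over $\O_{E_1}$.

We recall the construction of $\lambda$ (cf.\ \cite{BO2}, \S3). Let $f'_{ij}$ be
transition functions of the completion of $\cL$ on a finite affine cover. Choose
units $f_{ij}$ on the corresponding open subsets of $\mathfrak Y$ with the same
restrictions to the closed fiber. Then
$\log(f_{ij}f_{jl}f_{il}^{-1})$ converges over every closed polydisc of radius
less than one. Together with $d\log f_{ij}$ it forms a \v Cech-de Rham cocycle,
even for differentials over $W$. Its relative class $\lambda$ is therefore a
horizontal section on the open unit polydisc, defined over $E$.

At the origin, $\lambda$ is the crystalline Chern class of the reduction of
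$\cL$. At $x$, the cocycle differs from $(0,d\log f'_{ij})$ by the coboundary of
$\log(f_{ij}(x)/f'_{ij})$, so $\lambda(x)=c_1(\cL)$. This vector is primitive and
nonzero, and lies in $\Fil^1$. Being horizontal, $\lambda$ is everywhere
primitive and nonzero. Since it is defined over $E$, we get (1). Moreover
\begin{equation}\label{frob}
\Phi(\sigma^*\lambda)=q\lambda,
\end{equation}
because both sides are horizontal and they agree at the origin by (F3).
\medbreak

To prove (2), we restrict $\lambda$ and $\Phi$ to the disc
$D=\{u\in\C_q\mid v(u)>0\}$ given by $w=0$. Write
$D(u_0,\epsilon)=\{u\mid v(u-u_0)\geq\epsilon\}$. Extend the Frobenius of $W$ to
an isometric automorphism $\tilde\sigma$ of $\C_q$, and define $\phi:D\to D$ by
$\phi(u)=\tilde\sigma^{-1}(u^q)$. Then $v(\phi u)=qv(u)$, and
\begin{equation}\label{expand}
\min\{1,\,v(\phi^ju-\phi^ju')\}=\min\{1,\,q^jv(u-u')\}.
\end{equation}
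Equation \eqref{frob} reads $q\lambda(u)=\Phi(u)\,\tilde\sigma(\lambda(\phi u))$.
By (F1) it gives
\begin{equation}\label{step}
-1\leq v(\lambda(u))-v(\lambda(\phi u))\leq1.
\end{equation}
Consider the set of points where $\lambda$ is close to $\Fil^1$:
$$
Z=\{u\in D\mid v(\psi(\lambda(u)))\geq v(\lambda(u))+\tfrac12\}.
$$

\begin{claim}\label{claimA}
If $u\in Z$ and $v(u)<s$, then $\phi u\in Z$.
\end{claim}

Let $\Phi_0$ be the upper left block of $\Phi$ of size $p_g$. By (F2) and (d),
the series $\det\Phi_0\in W[[u]]$ has order at most $h$ modulo $q$. Hence
$v(\det\Phi_0(u))\leq hv(u)<\frac12$.

Suppose that $\phi u\notin Z$. Put $\lambda'=\tilde\sigma(\lambda(\phi u))$ and
$a=v(\psi(\lambda'))$, so that $a<v(\lambda')+\frac12$. By (F2), the last
$\beta-p_g$ coordinates of $\lambda'$ contribute to $\Phi(u)\lambda'$ a vector of
valuation at least $v(\lambda')+1>a+\frac12$. On the other hand,
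$$
v\big(\Phi_0(u)\psi(\lambda')\big)\leq a+v(\det\Phi_0(u))<a+\tfrac12 .
$$
It follows that $v(\Phi(u)\lambda')\geq a$ and
$v(\psi(\Phi(u)\lambda'))<a+\frac12$. As $\Phi(u)\lambda'=q\lambda(u)$, this says
that $u\notin Z$. The claim is proved.

\begin{claim}\label{claimB}
There is a constant $c$, depending only on $d,q,J,h$, such that for every
$u_0\in D$ the set $Z\cap D(u_0,s)$ is covered by at most $c$ discs
$D(\,\cdot\,,s_0)$.
\end{claim}

Choose an integer $\mu$ with $q^\mu s/2\geq1$. By \eqref{expand}, $\phi^\mu$ maps
$D(u_0,s/2)$ into $D(\phi^\mu u_0,1)$, where $v(\lambda)$ is constant by
\eqref{lip}. By \eqref{step}, $v(\lambda)$ therefore varies by at most $2\mu$ on
$D(u_0,s/2)$.

Let $u\in Z\cap D(u_0,s)$, and put $a=v(\lambda(u))$. By (c) and the
horizontality of $\lambda$, there are $i\leq p_g$ and $j\leq J$ such that the
$j$-th derivative of $\lambda_i$ at $u$ has valuation $a$. Write
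$\lambda_i(u+T)=\sum b_lT^l$. Then $v(b_j)\leq a$, and
$$
v(b_0)\geq a+\tfrac12>v(b_j)+js_0.
$$
By the theory of Newton polygons, $\lambda_i$ has a zero in $D(u,s_0)$.

Let $\kappa$ be the number of zeros of $\lambda_i$ in $D(u,s)=D(u_0,s)$, counted
with multiplicity. It is the largest index $l$ at which $v(b_l)+ls$ is minimal.
Comparing with $l=j$, and using Cauchy's estimate on $D(u,s/2)$, we get
$$
v(b_\kappa)+\kappa s\leq a+Js,\qquad v(b_\kappa)+\kappa s/2\geq a-2\mu .
$$
Hence $\kappa\leq2J+4\mu/s$. Now take as centers the zeros in $D(u_0,s)$ of
those $\lambda_i$, $i\leq p_g$, which satisfy this bound. This proves the claim,
with $c=p_g(2J+4\mu/s)$.
\medbreak

We finish the proof of (2). Put $u_1=u(x)$. Since $v(w(x))\geq1$, assertion (1)
and \eqref{lip} show that $\Gamma u_1\subset Z$. Let $j_0\geq0$ be the least
integer with $q^{j_0}v(u_1)\geq s$. By Claim \ref{claimA},
$\phi^j(\Gamma u_1)\subset Z$ for $0\leq j\leq j_0$. Consider the subgroups
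$$
\Gamma_j=\{g\in\Gamma\mid v(gu_1-u_1)\geq s_0/q^j\},\qquad
\Gamma_x=\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma_{j_0}\subset\Gamma .
$$
By \eqref{expand}, $g\Gamma_j=g'\Gamma_j$ if and only if $\phi^j(gu_1)$ and
$\phi^j(g'u_1)$ lie in the same disc $D(\,\cdot\,,s_0)$. Since $s\leq s_0/q$, we
also have
$$
\phi^j(\Gamma_{j+1}u_1)\subset D(\phi^ju_1,s)\quad(j<j_0),\qquad
\phi^{j_0}(\Gamma u_1)\subset D(0,s).
$$
By Claim \ref{claimB}, each of the indices $[\Gamma_{j+1}:\Gamma_j]$ $(j<j_0)$
and $[\Gamma:\Gamma_{j_0}]$ is at most $c$. Their product is
$[\Gamma:\Gamma_x]$.
\end{pf}

\noindent{\bf 4.4:} {\it Proof of Theorem \ref{nojump}.}
Choose a prime $n>\max\{c,\beta,q\}$, and let $\theta_1,\dots,\theta_n$ be the
roots of $T^n-q$. They generate a cyclic extension of $E$ of degree $n$. Let
$\bB$ be the closed unit polydisc in $(P_m)^n$ over $\C_q$. For
$a=(a_0,\dots,a_{n-1})\in\bB$ and $1\leq i\leq n$, put
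$$
\gamma_{a,i}=y_0^mG_0+y_1^mG_1+q\sum_{j=0}^{n-1}\theta_i^j\,a_j .
$$
Each $\gamma_{a,i}$ is a nonconstant morphism $\P^1\to\P^N$, and modulo $q$ it
maps into $C$. The Vandermonde matrix $(\theta_i^j)$ is invertible over $\C_q$.
So for any $t_1,\dots,t_n\in\P^1(\C_q)$ the map
\begin{equation}\label{ev}
\bB\lra(\P^N)^n,\qquad a\longmapsto(\gamma_{a,i}(t_i))_i
\end{equation}
is a submersion.

For a chart $U$, consider the tuples $(x_0,\lambda_0,(\delta_i),(t_i),a)$ in
which $x_0\in U_0(\O_{\C_q})$, $\lambda_0$ is a line in $\cH_{x_0}$,
$\delta_i\in\C_q^N$ with $v(\delta_i)\geq s_0$, $t_i\in\P^1(\C_q)$ and
$a\in\bB$. They form a quasi-compact rigid space. Impose, for $1\le i\le n$,
the conditions:
\begin{itemize}
\item[(i)] the horizontal extension of $\lambda_0$ lies in $\Fil^1$ at
$x_0+\delta_i$;
\item[(ii)] $\pi(x_0+\delta_i)=\gamma_{a,i}(t_i)$.
\end{itemize}
By \eqref{taylor} they define a closed analytic subset. Let $\bI_U$ be the
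Zariski closure of the part of it where all the points $\pi(x_0+\delta_i)$ lie
in $M(\C_q)$.

We bound the dimension of this part. The pair $(x_0,\lambda_0)$ varies in a
space of dimension $\beta$. Once it is fixed, Lemma \ref{codim} confines each
$\delta_i$ to a set of dimension $\leq N-2$. The $t_i$ contribute $n$. Then (ii)
confines $a$ to a fiber of \eqref{ev}. Hence
$$
\dim\bI_U\leq\beta+n(N-2)+n+(\dim\bB-nN)=\dim\bB+\beta-n<\dim\bB .
$$
Cover the spaces $\bI_U$ by finitely many affinoids. The canonical reduction of
an affinoid is a scheme of finite type over $\ol\F_q$ of the same dimension,
and reduction is functorial (\cite{BGR}, 6.3 and 7.1.5). So the images of the
$\bI_U$ in $\bB$ reduce into a proper closed subset of $(P_m)^n_{\ol\F_q}$.
Choose a point $\bar a$ outside this subset, defined over a finite field $\F$.
Put $E'=W(\F)[1/q](\theta_1)$. As $a\in P_m(W(\F))^n$ runs over the liftings of
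$\bar a$, the forms $\gamma_{a,1}$ fill an open subset of $P_m(E')$.

Suppose that, for such an $a$ and some $t\in\P^1(\ol E)$, the surface
$\gamma_{a,1}(t)$ is smooth of Picard number $\geq2$. This point of
$\P^N(\O_{\ol E})$ lies on $C$ modulo $q$. The charts are quasi-finite and flat
and cover $C_W$, so the point lifts to a jumping point $x$ of some chart $U$.
Let $\lambda$ be as in Proposition \ref{key}.

Since the prime $n$ does not divide $[\Gamma:\Gamma_x]$, the group $\Gamma_x$
maps onto $\Gal(E(\theta_1)/E)$. Choose $g_i\in\Gamma_x$ with
$g_i\theta_1=\theta_i$, and put
$$
x_0=(u(x),0),\quad\lambda_0=\C_q\cdot\lambda(x_0),\quad\delta_i=g_ix-x_0,\quad
t_i=g_it .
$$
Then $v(\delta_i)\geq s_0$. Condition (i) is Proposition \ref{key} (1).
Condition (ii) follows on applying $g_i$ to $\pi(x)=\gamma_{a,1}(t)$, and these
points lie in $M$. So $a$ is in the image of $\bI_U$, contrary to the choice of
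$\bar a$. \hfill Q.E.D.

\section{Proof of Theorem \ref{main}}

It remains to control the Picard number in characteristic $p$. The following
lemma uses the Frattini argument of Serre (\cite{Se2}, 10.6) and Terasoma
\cite{T}.

\begin{lem}\label{modp}
For every $\bar F\in\wt M(k)$ there is $\bar\gamma\in P(k[t])$ with
$\bar\gamma(0)=\bar F$ which defines a surface of geometric Picard number one
over $k(t)$.
\end{lem}

\begin{pf}
Let $G$ be the image of $\pi_1(\wt M_k)$ acting on the primitive part of
$H^2(\,\cdot\,,\Q_\ell(1))$, for some $\ell\ne p$. By a theorem of Deligne, the
geometric monodromy is Zariski dense in the orthogonal group (\cite{KS}, Theorem
11.4.9). So no nonzero vector is fixed by an open subgroup of $G$.

As $G$ is a compact $\ell$-adic Lie group, its Frattini quotient $\ol G$ is
finite. By the Chebotarev theorem (\cite{Se1}), there are closed points
$x_i\in\wt M_k$, of pairwise distinct degrees greater than one, whose Frobenius
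classes exhaust the conjugacy classes of $\ol G$. Choose closed points
$t_i\in\A^1_k$ with the same residue fields. By the Chinese remainder theorem
there is $\bar\gamma:\A^1_k\to P$ which sends $0$ to $\bar F$ and maps $t_i$
isomorphically to $x_i$.

The image of the absolute Galois group of $k(t)$ in $\ol G$ meets every
conjugacy class, so it is $\ol G$. Its image in $G$ is therefore $G$. A divisor
class on the geometric generic fiber is fixed by an open subgroup, so its
primitive part is zero.
\end{pf}

Condition $(*)$ is unchanged when $K$ is replaced by a finite extension. By
Theorem \ref{purity}, a form thus lies in $\Sigma$ as soon as it comes from a
family in $\P^3$ over a base $B$, as in that theorem, such that
\begin{itemize}
\item[$(**)$] $\bar\rho(\cX_x)=1$ for every $x\in B$ of codimension $\leq1$ whose
closure contains $b$.
\end{itemize}
By specialization, it suffices to check this in codimension one.

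\medbreak\noindent{\it Proof of (2).}
Apply Lemma \ref{modp} to the reduction of $F$. Lift $\bar\gamma$ to
$\gamma_1\in P(\O_K[t])$ with $\gamma_1(0)=F$. For some $m\geq1$ we may regard
$\gamma_1$ as an element of $P_m(\O_K)$, with $t=y_1/y_0$. Take $q\ne p$ and $E'$
as in Theorem \ref{nojump}.

By Krasner's lemma and weak approximation, there is a number field $L$ with
places $\mathfrak p,\mathfrak q$ such that $L_{\mathfrak p}=K$ and
$L_{\mathfrak q}=E'$. Choose $\gamma\in P_m(L)$ which is congruent to $\gamma_1$
modulo $p^\nu$ at $\mathfrak p$, and which lies in the open set of Theorem
\ref{nojump} at $\mathfrak q$.

Let $R\subset L\cap\O_K$ be a ring of $S$-integers of $L$ containing the
coefficients of $\gamma$, and put $B_1=\gamma^{-1}(\wt M)\subset\A^1_R$. An
element $\tau$ as in (2) gives a morphism $\Spec(\O_K)\to B_1$ which preserves
generic points. A point of codimension one whose closure contains $b$ is either
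a closed point of $B_1\ot L$ or the generic point of the fiber over
$\mathfrak p$. We have $\bar\rho=1$ by Theorem \ref{nojump} in the first case,
and by Lemma \ref{modp} in the second. So $(**)$ holds.

\medbreak\noindent{\it Proof of (1).}
Let $F$, $\nu$ and $\gamma$ be as above. The morphism to $\P^N$ defined by
$\gamma$ is nonconstant, so $\gamma$ and $d\gamma/dt$ are linearly independent
over $L(t)$. As $e\leq N$, we can add monomials $F_2,\dots,F_e$ of degree $d$ so
that the resulting $e+1$ forms are still independent. Put
$$
\tilde\gamma(t_1,\dots,t_e)=\gamma(t_1)+t_2F_2+\dots+t_eF_e,\qquad
B=\tilde\gamma^{-1}(\wt M)\subset\A^e_R .
$$
The map $B\ot L\to\P^N$ is generically finite onto its image. Choose
$\tau_1,\dots,\tau_e\in p^\nu\O_K$ algebraically independent over $\Q$. Then
$\tilde\gamma(\tau_1,\dots,\tau_e)$ has transcendence degree $e$ and is
congruent to $F$ modulo $p^\nu$.

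The point $b$ lies on $B_1=\{t_2=\dots=t_e=0\}$. Let $x\in B$ be a point of
codimension one whose closure contains $b$. Since $B$ is regular, this closure
is defined near $b$ by one equation. By Krull's theorem it contains a point
$x_1\in B_1$, of codimension $\leq1$ in $B_1$, which specializes to $b$. Hence
$\bar\rho(\cX_x)\leq\bar\rho(\cX_{x_1})=1$, and $(**)$ holds.

\medbreak\noindent{\it Proof of (3).}
We take $B=M$. At the generic point of $M\ot\F_p$ we have $\bar\rho=1$ by Lemma
\ref{modp}. Suppose that $\bar\rho\geq2$ at the generic point of a prime divisor
$Z\subset M_\Q$. Spreading out a primitive divisor class, we obtain a nonzero
horizontal section of $\cH$ on a polydisc in $M(\C)$ which lies in $\Fil^1$
along a branch of $Z(\C)$. This contradicts Lemma \ref{codim}. So $(**)$ holds,
and Theorem \ref{main} is proved.

\section{Appendix: Products of curves over a $p$-adic field}

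For products of curves, condition $(*)$ can be checked directly. This gives a
class of surfaces of transcendence degree one for \emph{all} of which the
corank is determined.

\begin{thm}\label{product}
Let $C_1$ be an elliptic curve over $K$ whose $j$-invariant is transcendental.
Let $C_2$ be a projective smooth curve of genus $\geq2$ over $K$ which can be
defined over $\ol\Q$, and whose Jacobian $J_2$ has no elliptic isogeny factor
over $\ol K$. Assume that both curves have good reduction, and let $r$ be the
rank of $\Hom_k(C_{1,k},J_{2,k})$. Then for $\ell\ne p$,
$$
\CH_0(C_1\times C_2)\{\ell\}\cong(\qzl)^{\oplus r}\oplus(\text{finite group}).
$$
\end{thm}

\begin{pf}
Put $X=C_1\times C_2$. We have $\rho(X)=\bar\rho(X)=2$ and $\rho(Y)=2+r$. The
image of $\partial$ has rank at least $2$. By Corollary \ref{coker}, it suffices
to show that it has rank at most $2$, and for this we may enlarge $K$.

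So we may assume that $C_2$ comes from a projective smooth curve over a ring of
$S$-integers $R\subset\O_K$. We may also assume that $C_1$ has a full level $n$
structure, for some $n\geq3$ prime to $p$. Let $B$ be the connected component of
the modular curve $Y(n)_R$ through which $C_1$ is classified, and let $\cX$ be
the product of the universal elliptic curve with $C_2$. Since $j(C_1)$ is
transcendental, $\Spec(K)$ maps to the generic point of $B$.

Let $x\in B$ have codimension one. If $x$ has characteristic zero, the elliptic
curve at $x$ has no nonzero homomorphism to $J_2$, by assumption. If $x$ has
positive characteristic, the $j$-invariant at $x$ is transcendental over the
prime field. The elliptic curve is then not isogenous to a factor of an abelian
variety defined over a finite field. In both cases $\bar\rho(\cX_x)=2$, and
Theorem \ref{purity} applies.
\end{pf}

\begin{cor}
Let $p\equiv-1\bmod20$, and let $\tau\in p\Z_p$ be transcendental. Let $C_1$ and
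$C_2$ be the projective smooth curves $y^2=x^3+x+\tau$ and $y^2=x^5+1$ over
$\Q_p$. Then for $\ell\ne p$,
$$
\CH_0(C_1\times C_2)\{\ell\}\cong(\qzl)^{\oplus4}\oplus(\text{finite group}).
$$
\end{cor}

\begin{pf}
The Jacobian $J_2$ has complex multiplication by $\Q(\zeta_5)$. This field has
no imaginary quadratic subfield, so $J_2$ is geometrically simple.

The reduction of $C_2$ is dominated by the Hermitian curve
$y^{p+1}=x^{p+1}+1$, on whose $H^1$ the square of Frobenius acts as $-p$. So
Frobenius has characteristic polynomial $(T^2+p)^2$ on $J_{2,k}$. Since
$p\equiv3\bmod4$, it has characteristic polynomial $T^2+p$ on $C_{1,k}$. By
Tate's theorem \cite{Ta}, we get $r=4$.
\end{pf}

\end{document}
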